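# Mean square atomic displacements directly from the lattice heat capacity, with application to Ir and Rh

Claude

*Autonomous unpublished manuscript*

**Abstract**

The mean square atomic displacement of any harmonic solid is expressed exactly, at every temperature, as an integral of its lattice heat capacity with a universal kernel. No force model or reconstruction of the phonon spectrum is required. The kernel is positive, so a relative error in the heat capacity is never amplified, and this error bound is optimal. The volume dependence of the displacement follows in the same way from the thermal expansion. The exact formula is further reduced to two elementary integrals, with an error proved to be at most 0.02 % for all spectra and temperatures. For Ir and Rh, the pseudopotential model of Katsnelson *et al* 1997 underestimates the displacements implied by calorimetry by up to 21 % and 17 % between 0 and 293 K. A sum rule traces the large fall of the Debye temperature in these metals to the range of the forces.

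## §1. Introduction

Iridium and rhodium are a demanding test of lattice dynamics, since their effective Debye temperature falls by a factor of about 1.5 on heating. Katsnelson *et al* 1997 (below, paper I) fitted a local pseudopotential to these metals and reproduced the calorimetric Debye temperature to about 10 %. They also extracted moments of the phonon spectrum from the measured heat capacity. The mean square displacement, however, could only be calculated from the model, with an unknown error.

Later work replaced the model by *ab initio* calculations (Heid *et al* 1998, Eichler *et al* 1998, Thakur *et al* 2024). Displacements in Ir have been obtained from neutron spectra (Moseley *et al* 2020) and from first-principles molecular dynamics (Luo *et al* 2023). These routes need the spectrum or the forces.

There are also three established routes from calorimetry to the displacement.

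1. Its limits at zero and high temperature are fixed by two negative moments, which are integrals of the heat capacity (Kagan and Maslov 1962, Junod 1980). Barron *et al* 1966, the work closest to ours, supplemented these limits by expansions. The high temperature series converges only for $2\pi k_BT>\hbar\omega_{\max}$, and the low temperature one is asymptotic.
2. Finitely many moments give rigorous bounds (Housley and Hess 1966, Wheeler and Gordon 1969). The gap between the bounds depends on the spectrum and the temperature.
3. The spectrum itself can be recovered by inversion (Montroll 1942, Lifshitz 1954, Chen 1990, Hague 2005, Naumov and Musikhin 2015; see the survey in Wei 2021). This problem is ill posed.

The purpose of this paper is to show that the displacement, unlike the spectrum, depends on the heat capacity in a perfectly stable way at all temperatures. The use of divisor sums in this subject goes back to Chen 1990. We know of no earlier statement of the positive kernel (5), its consequences in §3, or the universal estimate (12). The papers published before 1970 are cited from memory or through Wei 2021.

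The exact relation is derived in §2. Errors and thermal expansion are treated in §3. In §4 the relation is reduced to two ordinary integrals. §5 deals with Ir and Rh, and §6 contains the conclusions.

## §2. Exact relation between heat capacity and atomic displacements

We set $\hbar=k_B=1$. Angular brackets denote the average over the normalized phonon density of states $g(\omega)$, and $\Omega_n=\langle\omega^n\rangle^{1/n}$. The only assumption on the spectrum is that $\langle\omega^{-2}\rangle$ is finite. The reduced harmonic heat capacity at temperature $t$ is

$$
c(t)=\frac{C_{ph}(t)}{3R}=\langle E(\omega/t)\rangle,\qquad
E(z)=\frac{z^2e^z}{(e^z-1)^2}=z^2\sum_{m\ge1}m\,e^{-mz}. \tag{1}
$$

For $N$ atoms with masses $M_j$, orthonormality of the normal modes gives

$$
u(T)\equiv\frac1{3N}\sum_jM_j\,\overline{x_j^2}(T)=\langle f(\omega,T)\rangle,\qquad
f(\omega,T)=\frac{\coth(\omega/2T)}{2\omega}. \tag{2}
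$$

In a monatomic crystal $\overline{x^2}=3u/M$. In a compound or a glass, $u$ is the mass-weighted displacement.

The known limits are

$$
u(0)=\kappa_0\int_0^\infty\frac{c(t)}{t^2}\,dt,\qquad
\lim_{T\to\infty}\frac{u(T)}T=\frac1{\Omega_{-2}^2}=\kappa_1\int_0^\infty\frac{c(t)}{t^3}\,dt, \tag{3}
$$

where $\kappa_0=3/(2\pi^2)$ and $\kappa_1=1/(6\zeta(3))$. They follow from $\int_0^\infty E\,ds=\pi^2/3$ and $\int_0^\infty sE\,ds=6\zeta(3)$.

Our main result is that, **for every harmonic solid and every $T\ge0$,**

$$
u(T)=\int_0^\infty K(T/t)\,c(t)\,\frac{dt}{t^2}, \tag{4}
$$

$$
K(y)=\kappa_0+\frac12\sum_{1\le n<y}a_n\Bigl(1-\frac ny\Bigr)^2,\qquad
a_n=\prod_{p\mid n}\Bigl(1-\frac1{p^2}\Bigr). \tag{5}
$$

The product runs over the prime divisors of $n$, so $a_1,a_2,a_3,a_4,\ldots=1,\frac34,\frac89,\frac34,\ldots$ The sum is finite, and $K\ge\kappa_0>0$.

To prove (4), consider one mode. For $b\ge0$, the substitution $\beta=1/t$ and the series in (1) give

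$$
\int_0^\infty(1-bt)_+^2\,E(\omega/t)\,\frac{dt}{t^2}
=\omega^2\sum_m m\int_b^\infty(\beta-b)^2e^{-m\omega\beta}\,d\beta
=\frac2\omega\sum_m\frac{e^{-m\omega b}}{m^2}, \tag{6}
$$

where $x_+=\max(x,0)$. Taking $b=0$ shows that the constant $\kappa_0$ in (5) contributes $1/(2\omega)$. This settles the case $T=0$.

For $T>0$, take $b=n/T$ and put $k=mn$. The sum in (5) contributes

$$
\frac1\omega\sum_{n,m}\frac{a_n}{m^2}\,e^{-mn\omega/T}
=\frac1\omega\sum_{k\ge1}\frac{e^{-k\omega/T}}{k^2}\sum_{n\mid k}n^2a_n. \tag{7}
$$

The function $n^2a_n$ is Jordan's totient, and $\sum_{n\mid k}n^2a_n=k^2$. Indeed, both sides are multiplicative in $k$, and for $k=p^r$ the sum telescopes:

$$
1+\sum_{j=1}^r(p^{2j}-p^{2j-2})=p^{2r}.
$$

Hence (7) equals $\omega^{-1}(e^{\omega/T}-1)^{-1}$. Adding $1/(2\omega)$ gives $f(\omega,T)$, and averaging over the modes gives (4). All terms are non-negative, which justifies every interchange of sums and integrals.

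## §3. Propagation of errors and the effect of thermal expansion

Let $c_*(t)$ be a measured or calculated curve, which need not correspond to any spectrum. Let $u_*(T)$ be the result of inserting it in (4). Since $K>0$,

$$
(1-\varepsilon)c_*\le c\le(1+\varepsilon)c_*\ \text{ for all }t
\quad\Longrightarrow\quad
(1-\varepsilon)u_*\le u\le(1+\varepsilon)u_*\ \text{ for all }T. \tag{8}
$$

If the error varies with $t$, the relative error of $u$ is its average with the positive weight $K(T/t)c_*(t)t^{-2}$.

No other procedure can have a better general error bound. Take a bounded spectrum and replace $g$ by $g'=(1-\varepsilon)g+\varepsilon\,\delta(\omega-W)$, with $W$ above all its frequencies. Since $E$ decreases, $(1-\varepsilon)c\le c'\le c$ at all temperatures. Yet $u'\to(1-\varepsilon)u$ as $W\to\infty$.

The positivity of the kernel has three further consequences.

(a) The kernel $K-\kappa_0$ is non-negative and vanishes for $t\ge T$. The thermal part $u(T)-u(0)$ therefore obeys (8) as well, and it requires the heat capacity only *below* $T$. It can be found even when the highest modes are never excited in the experiment.

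(b) A solid with a larger $c(t)$ at all temperatures has a larger $u(T)$ at all temperatures. Let $\Theta(t)$ be the calorimetric Debye temperature, and let $\Theta_M(T)$ be the Debye temperature that reproduces $u(T)$. In the Debye model both $c$ and $u$ decrease with $\Theta$. Comparison with two Debye solids then gives

$$
\inf_t\Theta(t)\le\Theta_M(T)\le\sup_t\Theta(t)\qquad\text{for all }T. \tag{9}
$$

(c) The function $c(t)$ increases and is bounded by 1. Measurements at $t_1<\dots<t_r$ thus enclose it between two step functions for $t\ge t_1$, and (4) converts these into guaranteed bounds.

Below $t_1$ an extrapolation, such as the $t^3$ law, is needed. No method can avoid this. A mode of small weight $\epsilon$ and frequency $\omega\ll t_1$ changes $c$ by at most $\epsilon$, but adds at least $\epsilon T/\omega^2$ to $u$.

Now let the frequencies depend on the volume, with bounded but otherwise arbitrary mode parameters $\gamma_\nu=-\partial\ln\omega_\nu/\partial\ln V$. The thermodynamic Grüneisen parameter of the lattice is

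$$
\gamma(t)=\langle\gamma_\nu E(\omega_\nu/t)\rangle/c(t),
$$

and it is measured through the thermal expansion.

The function $f$ is homogeneous of degree $-1$, so $-\omega\,\partial_\omega f=\partial_T(Tf)$. We apply (4) to one mode and differentiate under the integral. This is allowed because $K'$ is continuous and $0\le K'\le\frac14$. Multiplying by $\gamma_\nu$ and averaging gives

$$
\Bigl(\frac{\partial u}{\partial\ln V}\Bigr)_T=\int_0^\infty K_1(T/t)\,\gamma(t)\,c(t)\,\frac{dt}{t^2},\qquad K_1(y)=K(y)+yK'(y)>0. \tag{10}
$$

The same integral without $\gamma(t)$ equals $\partial(Tu)/\partial T$. The volume derivative is therefore $\bar\gamma\,\partial(Tu)/\partial T$, where $\bar\gamma$ is a positively weighted mean of the measured $\gamma(t)$. The first order quasiharmonic correction thus needs no model either.

## §4. Reduction to two calorimetric integrals

The two limits (3) suggest replacing $K(y)$ by $\max(\kappa_0,\kappa_1y)$. The two branches meet at

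$$
\eta=\kappa_0/\kappa_1=9\zeta(3)/\pi^2=1.09614445\ldots
$$

The replacement gives

$$
\tilde u(T)=\kappa_1T\int_0^{\tau}\frac{c(t)}{t^3}\,dt+\kappa_0\int_\tau^\infty\frac{c(t)}{t^2}\,dt,\qquad \tau=T/\eta\approx0.9123\,T. \tag{11}
$$

The two kernels differ by about 2.5 % at $y=\eta$, but the differences almost cancel in the integral. We shall prove that, **for every harmonic solid and every $T\ge0$,**

$$
0\le u(T)-\tilde u(T)\le2\times10^{-4}\,u(T). \tag{12}
$$

The constant cannot be lowered below $1.87\times10^{-4}$.

At $T=0$ the two quantities coincide. Both are linear in $g$, so it is enough to treat one mode at $T>0$. With $z=\omega/T$ we have $u=TF(z)/\omega^2$ and $\tilde u=T\tilde F(z)/\omega^2$, where

$$
F(z)=\frac z2\coth\frac z2,\qquad
\tilde F(z)=\frac z2+\kappa_1\int_{\eta z}^\infty(s-\eta z)E(s)\,ds. \tag{13}
$$

Put $\Delta=F-\tilde F$. By the two integrals quoted after (3), $\Delta(0)=\Delta'(0)=0$. Both $\Delta$ and $\Delta'$ also tend to zero at infinity. We must show that $0\le\Delta\le2\times10^{-4}F$.

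**Zeros of $\Delta''$.** Let $w=z/2$ and $\lambda=6\kappa_1\eta^2=81\zeta(3)/\pi^4=0.9995639\ldots$ Differentiating (13) twice gives

$$
6\sinh^3w\,\sinh^2(\eta w)\,\Delta''(z)=P(w)\equiv3(w\cosh w-\sinh w)\sinh^2(\eta w)-\lambda\eta^2w^2\sinh^3w .
$$

Set $p=2\eta+1$ and $q=2\eta-1$. Converting the products of hyperbolic functions into sums, we obtain the everywhere convergent series

$$
P(w)=\frac34\sum_{n=5,7,9,\ldots}\bigl(A_n-\lambda\eta^2B_n\bigr)\frac{w^n}{n!}, \tag{14}
$$

$$
A_n=(n-p)p^{n-1}+(n+q)q^{n-1}-2(n-1),\qquad B_n=n(n-1)(3^{n-3}-1).
$$

The sign of each coefficient is found by comparing $A_n/B_n$ with $\lambda\eta^2=1.20101$:

| $n$ | 5 | 7 | 9 | 11 | 13 |
|---|---|---|---|---|---|
| $A_n/B_n$ | 1.20153 | 1.20276 | 1.19546 | 1.18926 | 1.19253 |
| sign | + | + | − | − | − |

For $n\ge15$ we have $q^{n-1}>2$, and therefore

$$
\frac{A_n}{B_n}>s_n\equiv\frac{9(n-p)(p/3)^{n-1}}{n(n-1)} .
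$$

Here $s_{15}=1.2076$ and $s_{17}=1.2345$. For $n\ge17$, the inequality $(n+2-p)/(n-p)>(n+1)/(n-1)$ gives

$$
\frac{s_{n+2}}{s_n}>\Bigl(\frac p3\Bigr)^2\frac n{n+2}>1.13\cdot\frac{17}{19}>1 .
$$

All coefficients with $n\ge15$ are thus positive.

We now use the argument behind Descartes' rule of signs. The operator $(w\partial_w-8)(w\partial_w-14)$ multiplies the $n$th coefficient by $(n-8)(n-14)$. It turns (14) into a series with positive coefficients, which has no positive zero. Since $(w\partial_w-a)P=w^{a+1}(w^{-a}P)'$, Rolle's theorem shows that each factor reduces the number of distinct positive zeros by at most one. Hence $\Delta''$ has at most two positive zeros. It is positive for small $z$.

**Lower bound.** Suppose that $\Delta'$ had two positive zeros. Together with $\Delta'(0)=\Delta'(\infty)=0$, they would give three zeros of $\Delta''$, which is impossible. On the other hand, $\Delta(0)=\Delta(\infty)=0$ requires at least one. So $\Delta'$ has exactly one positive zero $z_m$.

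The function $\Delta$ therefore rises from zero up to $z_m$ and then decreases to zero. This proves $\Delta>0$ for $z>0$.

It also follows that $\Delta''$ has exactly two zeros, $z_1<z_m<z_2$. The function $\Delta$ is convex on $[0,z_1]$ and concave on $[z_1,z_2]$.

**Upper bound.** One tangent line is sufficient. With $x=\eta z$, equations (1) and (13) give

$$
\Delta=\frac z{e^z-1}-\kappa_1\sum_me^{-mx}\Bigl(\frac{x^2}m+\frac{4x}{m^2}+\frac6{m^3}\Bigr),
$$

$$
\Delta'=\frac1{e^z-1}-\frac{ze^z}{(e^z-1)^2}+\kappa_0\sum_me^{-mx}\Bigl(x^2+\frac{2x}m+\frac2{m^2}\Bigr).
$$

At $z=3.5$ we have $x=3.8365056$, and the terms with $m>6$ contribute less than $10^{-10}$. We find

$$
\Delta(3.5)=0.1089818-0.1086336=3.482\times10^{-4},
$$

$$
\Delta'(3.5)=-0.0812376+0.0813325=9.49\times10^{-5},
$$

each with an error below $2\times10^{-7}$. The tangent $\ell(z)$ at this point therefore has positive slope and positive intercept, and

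$$
\ell(z)<(1.7+9.6\,z)\times10^{-5}\qquad(z\ge0). \tag{15}
$$

The positive slope implies $3.5<z_m$. The positive intercept implies $3.5>z_1$, because convexity and $\Delta(0)=0$ give $\Delta\le z\Delta'$ on $[0,z_1]$.

Consequently $\Delta\le\ell$ on $[z_1,z_2]$, by concavity. The same holds on $[0,z_1]$, where $\Delta$ is convex and lies below $\ell$ at both ends. It holds beyond $z_2$ because $\Delta$ decreases there while $\ell$ increases.

Finally, $F$ is convex, since $F''=(w\cosh w-\sinh w)/(2\sinh^3w)>0$. Its tangent at $z=6$ gives $F(z)>0.089+0.487z$. Thus

$$
2\times10^{-4}F(z)>(1.78+9.74\,z)\times10^{-5}>\ell(z)\ge\Delta(z),
$$

which proves (12). A single mode with $z=3.5$ has $\Delta/F>1.87\times10^{-4}$, which shows that the constant is nearly optimal.

The kernel of (11) is positive, so (8) applies to $\tilde u$ too. Heat capacity data of relative accuracy $\varepsilon$ thus determine the displacement to about $\varepsilon+0.02$ % at every temperature.

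## §5. Displacements and the fall of the Debye temperature in Ir and Rh

We use the experimental parameters in table 4 of paper I. Above 50 K its fit to the harmonic heat capacity can be written as

$$
c(t)=E(\Omega_*/t)-\frac{\Omega_2^2-\Omega_*^2}{12t^2}+\frac{\Omega_4^4-\Omega_*^4}{240t^4}.
$$

For $\tau\ge50$ K, equations (3) and (11) then give

$$
\tilde u=\frac T{\Omega_{-2}^2}+\frac T{\Omega_*^2}\bigl[\tilde F(\Omega_*/T)-1\bigr]
-\frac{\kappa_0(\Omega_2^2-\Omega_*^2)}{144\,\tau^3}+\frac{\kappa_0(\Omega_4^4-\Omega_*^4)}{7200\,\tau^5}. \tag{16}
$$

Below 15 K the fit is $c=b_3t^3+b_5t^5$. Here $b_3=9.1\times10^{-7}\,\mathrm K^{-3}$ and $b_5=2\times10^{-9}\,\mathrm K^{-5}$ for Ir. For Rh the values are $7.8\times10^{-7}\,\mathrm K^{-3}$ and $8\times10^{-10}\,\mathrm K^{-5}$. For $\tau\le15$ K we obtain

$$
\tilde u=\frac1{2\Omega_{-1}}+\kappa_0\Bigl(\frac{b_3\tau^2}2+\frac{b_5\tau^4}{12}\Bigr). \tag{17}
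$$

Between these ranges (11) should be applied to the measured points. Paper I does not tabulate them, and we have not carried out that integration. Table 1 is limited to temperatures at which the published parameters suffice. There the older moment expansions give the same numbers, which provides a check.

Table 1 also gives the displacements in the best model of paper I, version (4c). They follow from its tabulated moments: $u(0)=1/(2\Omega_{-1})$, and for $T>0$

$$
0\le u-\Bigl(\frac T{\Omega_{-2}^2}+\frac1{12T}-\frac{\Omega_2^2}{720T^3}\Bigr)\le\frac{\Omega_4^4}{30240T^5}.
$$

This is the standard enveloping expansion of $F$. The model lies below the calorimetric values by 10–21 % in Ir and by 6–17 % in Rh.

Equation (11) explains why fitting the low temperature limit $\Theta_{LT}$ does not secure the displacement. Its weight is $\kappa_1t^{-3}\max(\eta t,T)$, and the last factor does not decrease with $t$. At any $T$, the share of $\tilde u$ coming from $t<15$ K is therefore at most

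$$
\kappa_1\Omega_{-2}^2\int_0^{15\,\mathrm K}c(t)\,t^{-3}\,dt ,
$$

which is about 8 % for Ir and 9 % for Rh.

Accordingly, the fall of $\Theta(t)$ is not repeated in $\Theta_M$. The limits of the latter are $\Theta_M(0)=\frac32\Omega_{-1}$ and $\Theta_M(\infty)=\sqrt3\,\Omega_{-2}$. They equal 303 and 326 K for Ir, and 360 and 385 K for Rh, in agreement with (9).

The fall itself can be analysed with an elementary sum rule, of a type familiar in Born–von Kármán theory. Write the dynamical matrix of the FCC lattice as

$$
D(\mathbf q)=\sum_{\mathbf R\ne0}\Phi(\mathbf R)(1-\cos\mathbf q\cdot\mathbf R).
$$

Assume $\sum\|\Phi\|R^2<\infty$, put $\varphi=\frac13\operatorname{tr}\Phi$, and define the range $L$ by $L^2=\sum\varphi R^2/\sum\varphi$.

The zone average of $\frac13\operatorname{tr}D$ gives $\Omega_2^2=\sum\varphi$. By cubic symmetry, its long wave limit gives the mean square of the three sound velocities in any direction:

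$$
\bar v^2=\frac{c_{11}+2c_{44}}{3\rho}=\frac{\Omega_2^2L^2}6 .
$$

Let $a$ be the lattice constant, $r_1=a/\sqrt2$ the nearest neighbour distance, and $v_D$ the Debye velocity. We have $\Theta_{LT}=(24\pi^2)^{1/3}v_D/a$, and the high temperature limit is $\Theta_{HT}=\sqrt{5/3}\,\Omega_2$. Hence

$$
\frac{\Theta_{LT}}{\Theta_{HT}}=\frac{(3\pi^2)^{1/3}}{\sqrt5}\,\frac{v_D}{\bar v}\,\frac L{r_1},\qquad
\frac{L^2}{r_1^2}=\frac{(c_{11}+2c_{44})\,a}{M\Omega_2^2}. \tag{18}
$$

The inequality between power means gives $v_D\le\bar v$. Nearest neighbour forces of any tensor form have $L=r_1$, so they cannot produce a ratio above $1.384$.

The measured moduli and $\Omega_2$ give $L^2/r_1^2=1.58$ for Ir and $1.47$ for Rh (table 2). The pseudopotential gives only 1.16 and 1.30. Its effective range is too short, and it accounts for only part of the observed fall.

## §6. Conclusion

In a harmonic solid, the heat capacity determines the mass-weighted mean square displacement through the exact formula (4). The kernel is positive, so the step from one quantity to the other loses no relative accuracy, although the intermediate problem of finding the spectrum is ill posed. For practical use the two integrals (11) suffice, with a guaranteed error of at most 0.02 %. This replaces the model calculation of displacements in paper I. It also removes the temperature restrictions of the moment expansions and the spectrum-dependent gap of the moment bounds.

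We have not improved the dispersion curves of Ir and Rh or proposed a new microscopic model. The accuracy of table 1 is that of the calorimetric data, including the subtraction of the electronic and anharmonic terms. Thermal expansion can be included through (10). Intrinsic anharmonicity, which Moseley *et al* 2020 find to be substantial in Ir, lies outside the present treatment.

## Tables

**Table 1.** Harmonic mean square displacement $\overline{x^2}=3u/M$, in $10^{-3}$ Å², without thermal expansion. The calorimetric values use $(\Omega_{-2},\Omega_{-1},\Omega_2,\Omega_4,\Omega_*)=(188,202,225,236,240)$ K for Ir and $(222,240,267,276,278)$ K for Rh. The model values at 100 K are fixed by the moments to within 0.02.

| | 0 K | 100 K | 293 K |
|---|---|---|---|
| Ir, from heat capacity | 1.87 | 2.73 | 6.49 |
| Ir, model (4c) of paper I | 1.69 | 2.24 | 5.10 |
| Rh, from heat capacity | 2.95 | 3.93 | 8.80 |
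| Rh, model (4c) of paper I | 2.76 | 3.40 | 7.30 |

**Table 2.** Range of the forces from (18), using tables 1–4 of paper I. In the notation of that paper, $c_{11}=B_{dyn}+\frac43B_{33}$ and $c_{44}=B_{44}$. The lattice constants are 3.845 Å for Ir and 3.800 Å for Rh.

| | $c_{11}+2c_{44}$, GPa | $\Omega_2$, K | $L^2/r_1^2$ | $\Theta_{LT}/\Theta_{HT}$ (paper I, table 4) |
|---|---|---|---|---|
| Ir, experiment | 1137 | 225 | 1.58 | 1.52 |
| Ir, model (4c) | 1012 | 248 | 1.16 | 1.25 |
| Rh, experiment | 810 | 267 | 1.47 | 1.46 |
| Rh, model (4c) | 788 | 280 | 1.30 | 1.33 |
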